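# Counting Homomorphisms from Minor-Closed Classes of Bounded Tree-Width: As Hard as Polynomial Identity Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two graphs are homomorphism indistinguishable over a class $\mathcal F$ if every graph in $\mathcal F$ has the same number of homomorphisms to both. Seppelt (2024) conjectured that this can be decided in deterministic polynomial time whenever $\mathcal F$ is minor-closed and has bounded tree-width.

We show that the conjecture is equivalent to the derandomisation of polynomial identity testing (PIT). For every $k\ge 7$ we construct a minor-closed class, lying between the graphs of tree-width at most $k-1$ and those of tree-width at most $k$, for which the problem is PIT-complete. This holds even for input graphs of bounded degree.

The result strengthens a theorem of Černý and Seppelt (2026), who obtained PIT-hardness for a class definable in counting monadic second-order logic.

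## 1 Introduction

Fix a class $\mathcal F$ of graphs. We write $G\equiv_{\mathcal F}H$ if $\hom(F,G)=\hom(F,H)$ for all $F\in\mathcal F$, and $\mathrm{HomInd}(\mathcal F)$ for the problem of deciding this for given graphs $G,H$. Many relaxations of graph isomorphism are of this form, and their complexity varies widely.

For the class of all graphs, the problem is graph isomorphism, by a theorem of Lovász [12]. For the class $\mathit{TW}_k$ of graphs of tree-width at most $k$, it is solved in polynomial time by the Weisfeiler-Leman algorithm [8, 4, 7]. For planar graphs, Mančinska and Roberson [13] showed that it is undecidable. Böker, Chen, Grohe and Rattan [3] showed that bounded tree-width alone does not guarantee decidability.

A general algorithm was given by Seppelt [20]. If $\mathcal F$ has bounded tree-width and is definable in counting monadic second-order logic $\mathsf{CMSO}_2$, then $\mathrm{HomInd}(\mathcal F)$ is in randomised polynomial time. For bounded path-width his algorithm is deterministic. He proposed a trichotomy for minor-closed classes, whose algorithmic part is the following conjecture:

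> $\mathrm{HomInd}(\mathcal F)$ is in $\mathsf P$ for every minor-closed class $\mathcal F$ of bounded tree-width.

Černý and Seppelt [5] then showed that there is a $\mathsf{CMSO}_2$-definable class of bounded tree-width for which the problem is as hard as polynomial identity testing. This does not decide the question for minor-closed classes. A logically defined class can be restricted to graphs that encode well-formed computations. A minor-closed class must also contain everything obtained from these encodings by deletions and contractions, and a reduction has to control the homomorphism counts of all these graphs. To our knowledge, no PIT-hard minor-closed class of bounded tree-width was known.

This paper provides such classes. For every $k\ge7$ we construct a minor-closed class $\mathcal F_k$ with $\mathit{TW}_{k-1}\subseteq\mathcal F_k\subseteq\mathit{TW}_k$ for which $\mathrm{HomInd}(\mathcal F_k)$ is PIT-complete. Hence the conjecture holds if, and only if, $\mathrm{PIT}\in\mathsf P$. We do not decide whether $\mathrm{PIT}\in\mathsf P$, and we do not address the other parts of the trichotomy.

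Our method resembles that of Scheidt and Schweikardt [19], who lifted Dvořák's theorem [8] to hypergraphs. They generate their patterns by a calculus of labelled graphs in which gluing is subject to side conditions. They then match this calculus with a logic by two inductions, one from patterns to formulas and one from formulas to patterns. Our proof has a similar shape, with arithmetic circuits in the place of formulas. Their Vandermonde argument for repeated copies of an edge also shows which side condition is needed: if a labelled graph may be glued to copies of itself, large homomorphism counts can be replaced by colours, and the problem becomes easy.

In Section 3 we define the calculus. Series composition is free, but parallel composition is allowed only with a single edge or a single vertex. These are the rules by which Roberson and Seppelt [17] generate the outerplanar graphs. We add an asymmetric graph $R$ that may be used in one orientation only, and a larger graph $S$ that may be used once.

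In Section 4 we attach Cai-Fürer-Immerman gadgets [4] to the input graphs. We show that their twists can be detected only by an undamaged, correctly oriented copy of $R$ or $S$. This step handles the minors. It uses a variant of Roberson's oddomorphisms [16].

In Section 5 we translate a circuit into two graphs. Section 6 contains the two inductions. The first shows that, for every connected pattern, the difference of the two homomorphism counts is the value of the circuit times some factor. The second constructs a pattern for which this factor is positive. Section 7 collects the results.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. For a vector $f$ over $\mathbb F_2$, we write $|f|\in\mathbb F_2$ for the sum of its entries. The entrywise product of matrices is denoted by $\circ$.

### 2.1 Graphs and Bilabelled Graphs

All graphs are finite and undirected. Input graphs and members of graph classes are simple, but intermediate patterns may have loops and parallel edges. For $K\subseteq V(F)$, let $N(K)$ be the set of vertices outside $K$ that have a neighbour in $K$.

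An *edge-minor* of a graph is obtained by deleting some edges and contracting some others, where contracting a loop means deleting it. Every minor is obtained from an edge-minor by deleting isolated vertices.

A *bilabelled graph* is a graph with two labelled vertices, the *source* and the *target*, which may coincide. We use three small ones:

- $A$ is an edge between source and target;
- $I$ is a single vertex;
- $J$ consists of two isolated labelled vertices.

The *series composition* $F\cdot F'$ identifies the target of $F$ with the source of $F'$. It keeps the source of $F$ and the target of $F'$ as its labels. The *parallel composition* $F\parallel F'$ identifies the two sources and identifies the two targets.

In an edge-minor, the labels follow their vertices. Each edge of a composition belongs to exactly one factor. Hence the edge-minors of a composition are the compositions of edge-minors of its factors.

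For a simple graph $G$, let $F_G(x,y)$ be the number of homomorphisms from $F$ to $G$ that map the source to $x$ and the target to $y$. Then $A_G$ is the adjacency matrix, $I_G$ is the identity matrix, and
$$(F\cdot F')_G=F_G\,F'_G,\qquad (F\parallel F')_G=F_G\circ F'_G. \tag{1}$$
The sum of the entries of $F_G$ is $\hom(F,G)$.

### 2.2 Polynomial Identity Testing

PIT asks whether a given arithmetic circuit over $\mathbb Z$ computes the zero polynomial. Reductions and completeness refer to polynomial-time many-one reductions.

**Theorem 2.1** (Černý and Seppelt [5]). *If $\mathcal F$ is minor-closed and has bounded tree-width, then $\mathrm{HomInd}(\mathcal F)$ reduces to PIT.*

We recall the reason. Graphs of tree-width at most $k$ are denoted by terms over graphs with $k+1$ labels. By [18] and [6], a finite tree automaton recognises the terms that denote members of $\mathcal F$. Homomorphism counts into $G$ evaluate these terms multilinearly in dimension $|V(G)|^{k+1}$. Together this gives a multiplicity tree automaton of polynomial size for each input graph. Equivalence of such automata over $\mathbb Q$ reduces to PIT [14].

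For hardness we use the following form of PIT.

**Definition 2.2.** A *matrix circuit* is a directed acyclic graph of *gates* with an output gate $o$. Each gate $g$ has a list $h_1,\dots,h_r$ of pairwise distinct children, where $0\le r\le4$, and matrices $C_0,\dots,C_r\in\{-1,0,1\}^{3\times3}$. Each gate has at most two parents. The *value* of $g$ is
$$M_g=C_0\,M_{h_1}\,C_1\cdots M_{h_r}\,C_r .$$

The next lemma is the construction of Ben-Or and Cleve [2]; see also [11].

**Lemma 2.3.** *PIT reduces to deciding whether a matrix circuit satisfies $M_o(1,2)=0$.*

*Proof.* PIT reduces to testing whether a circuit with the single input $1$ and gates $+,-,\times$ evaluates to zero [1]. Let $E_{ij}(x)$ be the $3\times 3$ identity matrix with an additional entry $x$ at position $(i,j)$, where $i\ne j$. We represent the integer $x$ by $E_{12}(x)$.

The input is a gate without children. Every $E_{ij}(\pm x)$ is conjugate to $E_{12}(x)$ by a signed permutation matrix, and
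$$E_{12}(x\pm y)=E_{12}(x)E_{12}(\pm y),\qquad E_{12}(xy)=E_{13}(x)E_{32}(y)E_{13}(-x)E_{32}(-y).$$
So each arithmetic gate becomes a gate with at most four children.

Finally, above each gate we insert a binary tree of gates that copy its value, with a private leaf for each use. This makes the children of each gate distinct and leaves at most two parents per gate. ∎

## 3 An Inductively Defined Minor-Closed Class: $\mathcal F_k$

For the rest of the paper we fix $k\ge7$.

### 3.1 The Calculus

**Definition 3.1.** For $m\ge7$, the bilabelled graph $R_m$ consists of a clique on $[m]$, a source $s$ adjacent to $1,2,3$, and a target $t$ adjacent to $4,5,6,7$. We let $R:=R_7$ and $S:=R_{k+1}$.

**Definition 3.2.** The set $\mathcal K$ of bilabelled graphs is defined inductively.

**Base case:**

1. Every edge-minor of $R$ belongs to $\mathcal K$.

**Inductive cases:** If $F,F'\in\mathcal K$, then $\mathcal K$ contains

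2. $F\cdot F'$;
3. $F\parallel A$;
4. $F\parallel I$.

There is no rule that exchanges source and target.

We consider each $F\in\mathcal K$ together with a *term* that derives it. We do the same for the graphs $S'\parallel F$, where $S'$ is an edge-minor of $S$. The occurrences of edge-minors of $R$ and $S$ at the leaves of the term are its *atoms*.

A vertex of the final graph is an *inner* vertex of a subterm $T$ if it stems from an unlabelled vertex of $T$. It is an *outer* vertex of $T$ if it stems from a labelled one. Compositions only affect labelled vertices. Hence $T$ has at most two outer vertices, and every edge at an inner vertex of $T$ belongs to $T$.

**Definition 3.3.** The class $\mathcal F_k$ consists of all disjoint unions of simple graphs each of which has tree-width at most $k-1$ or is a minor of $S\parallel F$ for some $F\in\mathcal K$.

**Lemma 3.4.**

(a) *$\mathcal F_k$ is minor-closed, and $\mathit{TW}_{k-1}\subseteq\mathcal F_k\subseteq\mathit{TW}_k$.*

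(b) *$G\equiv_{\mathcal F_k}H$ holds if, and only if, $G\equiv_{\mathit{TW}_{k-1}}H$ and $\hom(S'\parallel F,G)=\hom(S'\parallel F,H)$ for all $F\in\mathcal K$ and all edge-minors $S'$ of $S$.*

*Proof.* (a) Only the last inclusion needs an argument. The bags $\{s,t,1,2,3\}$, $\{t\}\cup[7]$ and $[m]$ form a tree decomposition of $R_m$ of width $\max(7,m-1)$ with both labels in one bag.

Having a decomposition of width at most $k$ with both labels in one bag is preserved by edge-minors and by both compositions. For a composition, connect the two decompositions through a new bag holding the at most three labelled vertices involved.

(b) The edge-minors of $A$ are $A$, $I$ and $J$, and $F\parallel J=F$. By induction, $\mathcal K$ is closed under edge-minors. So the edge-minors of the graphs $S\parallel F$ are exactly the graphs $S'\parallel F$.

A graph with a loop has no homomorphism to a simple graph, and parallel edges do not affect the count. Counts are multiplicative over disjoint unions. An isolated vertex contributes the factor $|V(G)|$, which equals $|V(H)|$ if $G\equiv_{\mathit{TW}_{k-1}}H$. The statement follows. ∎

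Sections 4 to 6 prove the following theorem.

**Theorem 3.5.** *From a matrix circuit one can compute in polynomial time simple graphs $G,H$, of maximum degree bounded in terms of $k$, such that*
$$G\equiv_{\mathcal F_k}H\iff M_o(1,2)=0 .$$

### 3.2 Unrestricted Parallel Composition

We first show that the hardness depends on the restriction of parallel composition. Let $\mathcal K^+$ be the closure of $A$, $I$, $J$ and the edge-minors of $R$ under both compositions. Define $\mathcal F_k^+$ from $\mathcal K^+$ as in Definition 3.3. The following is the interpolation argument of [8, 19].

**Proposition 3.6.** *$\mathrm{HomInd}(\mathcal F_k^+)$ is in $\mathsf P$.*

*Proof.* Lemma 3.4 holds for $\mathcal K^+$ with the same proof. View each pair $(F_G,F_H)$ as a function on the disjoint union $\Omega$ of $V(G)^2$ and $V(H)^2$. Let $\mathcal V$ be the span of these functions for $F\in\mathcal K^+$.

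By (1), $\mathcal V$ is closed under matrix products and under entrywise products, and it contains the constant $1$. If $f\in\mathcal V$ takes $r$ distinct values, then $f^0,\dots,f^{r-1}\in\mathcal V$. In terms of the indicator functions of the level sets of $f$, these powers form a Vandermonde system. Hence all these indicator functions lie in $\mathcal V$.

Partition $\Omega$ by the values of the finitely many generators of $\mathcal K^+$. As long as the matrix product of the indicators of two parts is non-constant on some part, refine the partition by its level sets. This takes polynomial time, and the indicators of the final parts span $\mathcal V$.

For each $S'$, the condition in Lemma 3.4(b) is linear in $(F_G,F_H)$, so it can be tested on these indicators. The condition for $\mathit{TW}_{k-1}$ is tested by the Weisfeiler-Leman algorithm. ∎

## 4 Gadgets and Odd Flows

In this section $m\ge7$. For a vertex $v$ of $R_m$, let $E(v)$ be the set of edges at $v$. For $\xi\in\mathbb F_2^{E(R_m)}$, let $\xi_v$ be its restriction to $E(v)$.

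### 4.1 Gadgets

**Definition 4.1.** Let $P,Q$ be disjoint vertex sets with maps $\varphi:P\to\mathbb F_2^{E(s)}$ and $\varphi':Q\to\mathbb F_2^{E(t)}$. We call them *ports*. The *$R_m$-gadget* from $P$ to $Q$ with *twist* $\tau\in\mathbb F_2$ has the new vertices $(w,f)$, where $w\in[m]$ and $f\in\mathbb F_2^{E(w)}$, subject to
$$|f|=\tau\ \text{ if } w=1,\qquad |f|=0\ \text{ if } w\ne1 .$$
We call $w$ the *colour* of $(w,f)$. The edges are as follows.

- For $w\neq w'$, the vertices $(w,f)$ and $(w',f')$ are adjacent if $f(ww')=f'(ww')$.
- For $w\in\{1,2,3\}$, the vertex $(w,f)$ is adjacent to $p\in P$ if $f(sw)=\varphi(p)(sw)$.
- For $w\in\{4,5,6,7\}$, the vertex $(w,f)$ is adjacent to $q\in Q$ if $f(tw)=\varphi'(q)(tw)$.

**Lemma 4.2.** *Let $\theta$ permute $P$ and $Q$ so that $\varphi(\theta p)=\varphi(p)+\xi_s$ and $\varphi'(\theta q)=\varphi'(q)+\xi_t$ for fixed vectors $\xi_s,\xi_t$. These vectors extend to some $\xi\in\mathbb F_2^{E(R_m)}$ with $|\xi_w|=0$ for $w=2,\dots,m$.*

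*For every such $\xi$, the map $(w,f)\mapsto(w,f+\xi_w)$ together with $\theta$ is an isomorphism from the gadget with twist $\tau$ to the gadget with twist $\tau+|\xi_s|+|\xi_t|$, including the edges to the ports.*

*Proof.* The edge $1w$ can be used to correct the parity at $w$. The sum of all $|\xi_v|$ is zero, so $|\xi_1|=|\xi_s|+|\xi_t|$. Each adjacency condition receives the same summand on both sides. ∎

### 4.2 Flows

Let $F$ be a graph, let $K\subseteq V(F)$ be connected, and let $h:N(K)\to P\cup Q$. A *colouring* is a map $c:K\cup N(K)\to V(R_m)$ such that:

- $c(K)\subseteq[m]$;
- $c(y)=s$ if $h(y)\in P$, and $c(y)=t$ if $h(y)\in Q$;
- every edge that meets $K$ is mapped to an edge.

Let $n_\tau(K,c,h)$ count the extensions of $h$ that map each $x\in K$ to a vertex of colour $c(x)$ in the gadget with twist $\tau$ and preserve all edges that meet $K$.

**Definition 4.3.** A *flow* for $(K,c)$ is a pair $(O,\Phi)$, where $O\subseteq K$ and $\Phi$ is a set of edges that meet $K$, with the following property. For each $x\in K$ and each neighbour $v$ of $c(x)$ in $R_m$, the number of edges in $\Phi$ from $x$ to vertices of colour $v$ is odd if, and only if, $x\in O$.

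For $Y\subseteq V(F)$ and $u\in[m]$, let $\mathrm{par}_u(Y)$ be the parity of the number of vertices of colour $u$ in $O\cap Y$. The flow is *odd* if $\mathrm{par}_1(V(F))=1$.

For distinct $u,v\in[m]$ we have
$$\mathrm{par}_u(Y)=\mathrm{par}_v(Y)\quad\text{if neither $u$ nor $v$ occurs on $N(Y)$.} \tag{2}$$
Indeed, an edge with colours $u,v$ that meets $Y$ then lies inside $Y$, and both sides equal the parity of the number of such edges in $\Phi$. In particular, an odd flow has $\mathrm{par}_u(V(F))=1$ for all $u\in[m]$.

**Lemma 4.4.**

(a) *If $(K,c)$ has no odd flow, then $n_0(K,c,h)=n_1(K,c,h)$.*

(b) *Suppose that the edges meeting $K$ form a copy of $R_m$ and that $c$ is an isomorphism. Let $p$ and $q$ be the images under $h$ of the vertices coloured $s$ and $t$. Then*
$$n_0(K,c,h)-n_1(K,c,h)=2^{\binom{m-1}{2}}\,(-1)^{|\varphi(p)|+|\varphi'(q)|}.$$

*Proof.* The extensions are the solutions of a linear system over $\mathbb F_2$ in unknown vectors $f_x$, for $x\in K$. There is one parity equation for each vertex of $K$ and one equation for each edge meeting $K$. The left-hand sides do not depend on $\tau$.

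A set of equations has left-hand sides summing to zero exactly if it is a flow. The system is solvable if, and only if, the right-hand sides sum to zero over every flow. The twist contributes $\tau\cdot\mathrm{par}_1(V(F))$ to this sum. This proves (a).

In (b), the only non-empty flow consists of all vertices of $K$ and all edges meeting $K$. So the system is solvable exactly if $\tau=|\varphi(p)|+|\varphi'(q)|$. The solutions of the homogeneous system form the cycle space of the clique, which has dimension $\binom{m-1}2$. ∎

Part (a) of the next lemma is essentially due to Neuen [15]; see also [9]. We include a proof for our notion of flow.

**Lemma 4.5.** *Suppose that $(K,c)$ has an odd flow.*

(a) *$F$ has tree-width at least $m-1$.*

(b) *Suppose that $F$ is given by a term in which every atom is an edge-minor of some $R_{m'}$ with $m'\le m$. Then $K$ is the clique of an atom equal to $R_m$, and $c$ is an isomorphism on this atom that maps its source to $s$ and its target to $t$.*

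*Proof.* (a) Assume that $F$ has a rooted tree decomposition with bags of size at most $m-1$. For a node $b$, let $Y_b$ consist of the vertices that occur below $b$ but not in the bag of $b$. Some colour $u\in[m]$ is absent from this bag. Call $b$ *odd* if $\mathrm{par}_u(Y_b)=1$. By (2), this does not depend on the choice of $u$. The root is odd, and no leaf is odd.

Let $b$ be odd, with absent colour $u$. For a child $b'$, let $Y'$ consist of the vertices that occur at or below $b'$ but not in the bag of $b$. These sets partition $Y_b$, so $\mathrm{par}_u(Y')=1$ for some child $b'$.

The set $N(Y')$ lies in the bags of both $b$ and $b'$. If $v\in[m]$ is absent from the bag of $b'$, then (2) gives $\mathrm{par}_v(Y_{b'})=\mathrm{par}_v(Y')=1$. So every odd node has an odd child, a contradiction.

(b) Call a colour in $[m]$ *free* for a subterm if it does not occur on the outer vertices of the subterm. Call the subterm *odd* if its set of inner vertices has $\mathrm{par}_u=1$ for the free colours $u$. By (2), all free colours give the same parity. The whole term is odd.

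*Claim 1: Some atom is odd.*

*Proof of Claim 1:* Let $T$ be an odd composition. Its two factors have at most three outer vertices in total. Choose $u\in[m]$ that occurs on none of them. Then $\mathrm{par}_u$ of the inner vertices of $T$ is the sum of the corresponding parities of the factors, so one factor is odd. The factors $A$ and $I$ in rules 3 and 4 have no inner vertices and are not odd. Descending in the term yields an odd atom. ∎

Fix an odd atom. It has at least $m-2$ free colours. For each free colour $u$ it has an inner vertex $x_u\in O$ of colour $u$. Within the atom, $x_u$ has a neighbour of every colour that is adjacent to $u$ in $R_m$.

There is a free colour in $\{1,2,3\}$ and one in $\{4,5,6,7\}$. Hence all $m+2$ colours occur in the atom. By the assumption on the atoms, it is therefore obtained from $R_m$ by deletions only, and each colour occurs in it exactly once.

Its source and target have degree at most $4$ within the atom. If one of them had a colour in $[m]$, it would be adjacent to all the vertices $x_u$, of which there are at least $m-2\ge5$. So the source and target carry the colours $s$ and $t$ in some order, and all colours in $[m]$ are free.

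It follows that every edge of $R_m$ has a preimage in the atom. Thus no edge was deleted, and $c$ is an isomorphism. Comparing degrees shows that it maps the source to $s$ and the target to $t$. Finally, the clique of the atom lies in $K$, and its only neighbours are the two outer vertices, which do not lie in $K$. As $K$ is connected, it equals this clique. ∎

### 4.3 Counting Homomorphisms into Graphs with Gadgets

Let $X$ be obtained from a graph on *external* vertices by attaching gadgets whose ports consist of external vertices. Different gadgets are not adjacent. Sorting the homomorphisms by the set $Z$ of vertices with external image gives
$$\hom(F,X)=\sum_{Z\subseteq V(F)}\ \sum_{h}\ \prod_{K}\ w_X(K,h). \tag{3}$$
Here $h$ ranges over the homomorphisms from $F[Z]$ to the external part of $X$, and $K$ ranges over the components of $F-Z$. The weight $w_X(K,h)$ is the sum of the numbers $n_\tau(K,c,h)$ over all gadgets whose ports contain $h(N(K))$ and over all colourings $c$. The same formula computes $F_X(x,y)$ for external $x,y$ if we require $h$ to map the source to $x$ and the target to $y$.

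**Lemma 4.6.** *There is a constant $\kappa_m>0$ with the following property. Let $F$ be as in Lemma 4.5(b), and change the twist of one $R_m$-gadget from $1$ to $0$.*

*If $K$ is the clique of an atom equal to $R_m$ whose source and target are mapped by $h$ to $p\in P$ and $q\in Q$, then $w_X(K,h)$ increases by $\kappa_m(-1)^{|\varphi(p)|+|\varphi'(q)|}$. In all other cases, $w_X(K,h)$ does not change.*

*Proof.* The other cases follow from Lemmas 4.4(a) and 4.5(b). In the exceptional case, the colourings are exactly the automorphisms of $R_m$, and Lemma 4.4(b) applies to each of them. ∎

## 5 The Graphs Associated with a Circuit

From now on we fix a matrix circuit.

### 5.1 Slots and Chains

For each gate $g$ we take two *blocks* $P_g$ and $Q_g$ of external vertices. Each block is a copy of $[3]\times\mathbb F_2^4\times\mathbb F_2^2$. For a block $\Lambda$ and $i\in[3]$, let $\Lambda_i$ be the set of its vertices $(i,z,a)$.

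A *slot* is a pair $(\Lambda,\psi)$ of a block $\Lambda$ and a vector $\psi\in\mathbb F_2^2$. For each gate $h$, assign distinct non-zero vectors $\psi_{g,h}\in\mathbb F_2^2$ to its parents $g$.

Let $g$ have children $h_1,\dots,h_r$, and write $\psi_j=\psi_{g,h_j}$. The *chain* of $g$ is the following sequence of slots, with labelled steps:
$$(P_g,0)\xrightarrow{C_0}(P_{h_1},\psi_1)\xrightarrow{M_{h_1}}(Q_{h_1},\psi_1)\xrightarrow{C_1}\cdots\xrightarrow{M_{h_r}}(Q_{h_r},\psi_r)\xrightarrow{C_r}(Q_g,0).$$
For $r=0$ it is the single step $(P_g,0)\xrightarrow{C_0}(Q_g,0)$. The steps labelled $C_0,\dots,C_r$ are called *links*.

For each gate $h$ and each non-zero $\psi$ not assigned to a parent of $h$, we add the chain $(P_h,\psi)\xrightarrow{M_h}(Q_h,\psi)$. It has no links.

Every slot now lies in exactly one chain. Write $\alpha\prec\beta$ if $\alpha$ precedes $\beta$ in a chain, and let $N_{\alpha\beta}$ be the product of the labels from $\alpha$ to $\beta$. The children of a gate are distinct, so the following facts hold.

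- **(C1)** If $\alpha\prec\beta$, then $\alpha$ and $\beta$ have different blocks.
- **(C2)** For all $h$ and $\psi$ we have $(P_h,\psi)\prec(Q_h,\psi)$, and the associated product is $M_h$.
- **(C3)** These are the only pairs $\alpha\prec\beta$ whose blocks belong to the same gate.

We let $\alpha_o:=(P_o,0)$ and $\beta_o:=(Q_o,0)$.

### 5.2 The Graphs $G_0$, $H$ and $G$

We join $(i,z,a)\in P_g$ and $(j,z',a')\in Q_g$ by an edge if $a=a'$. There are no other edges between external vertices.

A slot $\alpha=(\Lambda,\psi)$ and an index $i\in[3]$ define a port on the set $\Lambda_i$. Its map is
$$\varphi(i,z,a)=(z_1,\ z_2,\ z_3+z_4+\psi\cdot a)\qquad\text{or}\qquad\varphi'(i,z,a)=(z_1,\ z_2,\ z_3,\ z_4+\psi\cdot a),$$
according to whether it is the first or the second port of a gadget. In both cases the entries sum to $|z|+\psi\cdot a$.

To *install* a matrix $C\in\{-1,0,1\}^{3\times3}$ from $\alpha$ to $\beta$ means the following. For all $i,j\in[3]$ we attach two gadgets from the port $(\alpha,i)$ to the port $(\beta,j)$. Their twists are
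$$0,0\ \text{ if } C(i,j)=1,\qquad 0,1\ \text{ if } C(i,j)=0,\qquad 1,1\ \text{ if } C(i,j)=-1 .$$
We call these two gadgets *partners*.

Let $e_1,e_2,e_3$ be the unit vectors of $\mathbb R^3$. We define three graphs by installing the following matrices.

| Graph | Along each link, with $R$-gadgets | From $\alpha_o$ to $\beta_o$, with $S$-gadgets |
|---|---|---|
| $G_0$ | the zero matrix | the zero matrix |
| $H$ | the label of the link | the zero matrix |
| $G$ | the label of the link | $e_1e_2^{\mathsf T}$ |

The three graphs differ only in their twists. They are simple, have bounded degree, and can be computed in polynomial time. In particular, the values $M_h$ are not needed to construct them. The graph $G_0$ is used only in the analysis.

For a slot $\alpha=(\Lambda,\psi)$, let $U_\alpha$ be the matrix with one row per vertex and three columns given by
$$U_\alpha(x,i)=\begin{cases}(-1)^{|z|+\psi\cdot a}&\text{if }x=(i,z,a)\in\Lambda_i,\\0&\text{otherwise.}\end{cases}$$
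Its rows at gadget vertices are zero, so we can use it for all three graphs. By orthogonality of characters, $U_\alpha^{\mathsf T}U_\beta$ is $64$ times the identity if $\alpha=\beta$, and zero otherwise. For $\alpha\prec\beta$ let
$$X_{\alpha\beta}:=U_\alpha N_{\alpha\beta}U_\beta^{\mathsf T},$$
and let $\mathcal X$ be the span of these matrices.

**Lemma 5.1.** *Let $\alpha\prec\beta$ and $\gamma\prec\delta$.*

(a) *$X_{\alpha\beta}X_{\gamma\delta}$ equals $64\,X_{\alpha\delta}$ if $\beta=\gamma$, and is zero otherwise.*

(b) *$X_{\alpha\beta}\circ I_{G_0}=0$.*

(c) *If $\alpha=(P_h,\psi)$ and $\beta=(Q_h,\psi)$, then*
$$X_{\alpha\beta}\circ A_{G_0}=\tfrac14\sum_{\omega\in\mathbb F_2^2}X_{(P_h,\omega)(Q_h,\omega)} .$$
*For all other pairs, $X_{\alpha\beta}\circ A_{G_0}=0$.*

*Proof.* Part (a) follows from orthogonality and $N_{\alpha\beta}N_{\beta\delta}=N_{\alpha\delta}$. Part (b) follows from (C1).

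For (c), the adjacency matrix on $P_h\times Q_h$ has the entries $\frac14\sum_\omega(-1)^{\omega\cdot a+\omega\cdot a'}$. Multiplying by the summand for $\omega$ replaces $\psi$ by $\psi+\omega$ in both slots. Now use (C2). The last statement follows from (C3). ∎

Part (c) is the step that copies the value $M_h$ into the chains of all parents of $h$.

### 5.3 Homomorphism Counts into $G_0$

The next lemma shows that no pattern can use $G_0$ to alter or to move the matrix stored between two slots.

**Lemma 5.2.** *For every $F\in\mathcal K$ and every slot $\alpha$ there are reals $\lambda,\lambda'$ such that*
$$F_{G_0}U_\alpha=\lambda U_\alpha\qquad\text{and}\qquad U_\alpha^{\mathsf T}F_{G_0}=\lambda'U_\alpha^{\mathsf T}.$$

*Proof.* We prove the first identity. The proof of the second is the same with source and target exchanged.

Consider the following permutations of the external vertices:

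1. add a vector $y\in\mathbb F_2^4$ to the coordinate $z$ on one set $\Lambda_i$;
2. add a vector $b\in\mathbb F_2^2$ to the coordinate $a$ on $P_g\cup Q_g$, for one gate $g$;
3. permute the indices $i$ in one block.

All of them preserve the edges between external vertices. In $G_0$, any two partners have the twists $0$ and $1$. By Lemma 4.2, maps of types 1 and 2 extend to automorphisms of $G_0$ that preserve colours and map each pair of partners onto itself. Maps of type 3 extend by permuting gadgets.

Let $\alpha=(\Lambda,\psi)$, and put $u_j:=U_\alpha e_j$ and $v_j:=F_{G_0}u_j$. The matrix $F_{G_0}$ commutes with all automorphisms. So an automorphism that multiplies $u_j$ by a sign multiplies $v_j$ by the same sign. Let $\theta_j$ extend a map of type 1 on $\Lambda_j$ with $|y|=1$. It negates $u_j$, and hence $v_j$.

*Claim 1: There is a real $\lambda$ such that $v_j=\lambda u_j$ on the external vertices, for all $j$.*

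*Proof of Claim 1:* The map $\theta_j$ fixes every external vertex outside $\Lambda_j$, so $v_j$ vanishes there. Maps of types 1 and 2 act transitively on $\Lambda_j$, and each multiplies $u_j$ by a sign. Hence $v_j=\lambda_ju_j$ on $\Lambda_j$ for some $\lambda_j$. Maps of type 3 show that $\lambda_1=\lambda_2=\lambda_3$. ∎

It remains to show that $v_j$ vanishes on the gadgets. Fix an $R_m$-gadget, where $m\in\{7,k+1\}$, and a colour $w\in[m]$. Let $W$ and $W'$ be the sets of vertices of colour $w$ in this gadget and in its partner.

*Claim 2: $v_j$ is constant on $W$.*

*Proof of Claim 2:* Any two edges at $w$ lie on a common cycle of $R_m$, because $R_m-w$ is connected. Let $\xi$ be the indicator vector of such a cycle. Then $|\xi_v|=0$ for every vertex $v$.

The two ports of the gadget lie in different blocks. So we can realise $\xi_s$ and $\xi_t$ by maps of type 1 with $|y|=0$. Extend these maps by $\xi$ on our gadget, and by Lemma 4.2 on the other gadgets.

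The resulting automorphism fixes $u_j$. It acts on $W$ by flipping the entries of $f$ at the two chosen edges. Such flips generate a transitive group on $W$. ∎

*Claim 3: $\sum_{x\in W}v_j(x)=\sum_{x\in W'}v_j(x)$.*

*Proof of Claim 3:* It suffices to show that $\sum_{x\in W}F_{G_0}(x,y)=\sum_{x\in W'}F_{G_0}(x,y)$ for every external $y$. Expand both sides as in (3). They differ only in the factor of the component $K$ that contains the source of $F$.

On one side this factor is the sum of $n_0(K,c,h)$, and on the other side the sum of $n_1(K,c,h)$, over the colourings that give the source the colour $w$. The source of $F$ is not an inner vertex of any atom, so $K$ is not the clique of an atom. By Lemma 4.5(b), no colouring of $K$ has an odd flow. By Lemma 4.4(a), the two factors are equal. ∎

The automorphism $\theta_j$ maps $W\cup W'$ onto itself and negates $v_j$. So the two sums in Claim 3 add up to zero, and hence both are zero. By Claim 2, $v_j$ vanishes on $W$. This completes the proof of Lemma 5.2. ∎

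**Lemma 5.3.** *For every block $\Lambda$, the matrix $R_{G_0}$ vanishes on $\Lambda\times\Lambda$.*

*Proof.* Suppose that a homomorphism maps both labels of $R$ into $\Lambda$. The image of $[7]$ is a clique of size $7$ in $G_0$.

A clique contains at most two external vertices, and its other vertices have distinct colours in a single gadget. An external vertex is adjacent to at most four colours of a gadget. So our clique contains no external vertex, and it uses seven colours of one gadget.

Each of its vertices is adjacent to $\Lambda$. But the ports of a gadget lie in different blocks, so at most four of its colours are adjacent to $\Lambda$. This is a contradiction. ∎

## 6 Proof of Theorem 3.5

We first express homomorphism counts into $H$ by counts into $G_0$. Let
$$L:=\kappa_7\sum_{\alpha\to\beta\text{ a link}}X_{\alpha\beta}.$$
For a term $F$ of $\mathcal K$, define a matrix $[\![F]\!]$ indexed by $V(G_0)$. For an atom $Y$, let $[\![Y]\!]:=R_{G_0}+L$ if $Y=R$, and $[\![Y]\!]:=Y_{G_0}$ otherwise. For composite terms, let
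$$[\![F\cdot F']\!]:=[\![F]\!]\,[\![F']\!],\qquad[\![F\parallel A]\!]:=[\![F]\!]\circ A_{G_0},\qquad[\![F\parallel I]\!]:=[\![F]\!]\circ I_{G_0}.$$

**Lemma 6.1.** *For all $F\in\mathcal K$ and all external vertices $x,y$ we have $F_H(x,y)=[\![F]\!](x,y)$.*

*Proof.* The graph $H$ arises from $G_0$ by changing twists of $R$-gadgets. An entry $1$ of a link label changes one twist from $1$ to $0$, and an entry $-1$ changes one twist from $0$ to $1$.

By Lemma 4.6, $w_H(K,h)=w_{G_0}(K,h)$ unless $K$ is the clique of an atom $Y=R$. In that case, if $s_Y$ and $t_Y$ denote the source and the target of $Y$, then
$$w_H(K,h)=w_{G_0}(K,h)+L\big(h(s_Y),h(t_Y)\big).$$
Substitute this into (3) and multiply out. Since $L$ vanishes outside the external vertices, we obtain
$$F_H(x,y)=\sum_{\mathcal Y}\ \sum_{h}\ \prod_{Y\in\mathcal Y}L\big(h(s_Y),h(t_Y)\big).$$
Here $\mathcal Y$ ranges over the sets of atoms equal to $R$. The map $h$ ranges over the homomorphisms to $G_0$ from $F$ with the cliques of these atoms removed, such that the source goes to $x$ and the target to $y$.

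The matrix $[\![F]\!]$ is multilinear in the values of the atoms. Expanding each summand $R_{G_0}+L$ in it gives the same expression. ∎

For $F\in\mathcal K$ define
$$\delta(F):=e_1^{\mathsf T}\,U_{\alpha_o}^{\mathsf T}\,F_H\,U_{\beta_o}\,e_2 .$$
This number involves only external entries of $F_H$. By Lemma 6.1, we may replace $F_H$ by $[\![F]\!]$ in it.

The first induction leads from patterns to the circuit.

**Lemma 6.2.** *For every $F\in\mathcal K$ we have $[\![F]\!]-F_{G_0}\in\mathcal X$. If this difference is written as $\sum c_{\alpha\beta}X_{\alpha\beta}$, then*
$$\delta(F)=64^2\,c_{\alpha_o\beta_o}\,M_o(1,2).$$

*Proof.* We use induction on Definition 3.2.

**Base case:** The difference is $0$ or $L$.

**Inductive step:** Let $[\![F]\!]=F_{G_0}+X$ and $[\![F']\!]=F'_{G_0}+X'$ with $X,X'\in\mathcal X$. By (1),
$$[\![F\cdot F']\!]-(F\cdot F')_{G_0}=F_{G_0}X'+XF'_{G_0}+XX'.$$
The first two summands lie in $\mathcal X$ by Lemma 5.2, and the third by Lemma 5.1(a). For $F\parallel A$ and $F\parallel I$, the differences are $X\circ A_{G_0}$ and $X\circ I_{G_0}$. They lie in $\mathcal X$ by Lemma 5.1(b) and (c).

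For the formula, Lemma 5.2 gives $U_{\alpha_o}^{\mathsf T}F_{G_0}U_{\beta_o}=\lambda\,U_{\alpha_o}^{\mathsf T}U_{\beta_o}=0$. By orthogonality, only $X_{\alpha_o\beta_o}$ contributes to $\delta(F)$. Finally, $N_{\alpha_o\beta_o}=M_o$ by (C2). ∎

The second induction leads from the circuit to a pattern.

**Lemma 6.3.** *There is an $F\in\mathcal K$ such that $\delta(F)=c\cdot M_o(1,2)$ for some $c>0$.*

*Proof.* For a gate $g$ with children $h_1,\dots,h_r$, let
$$F^g:=R\cdot(F^{h_1}\parallel A)\cdot R\cdots(F^{h_r}\parallel A)\cdot R .$$
For $r=0$ this means $F^g=R$.

Call a matrix *positive at $(\alpha,\beta)$* if it can be written as a combination of the $X_{\gamma\delta}$ with non-negative coefficients, where the coefficient of $X_{\alpha\beta}$ is positive. We show by induction that $[\![F^g]\!]-F^g_{G_0}$ is positive at $((P_g,0),(Q_g,0))$.

Write the values $[\![\cdot]\!]$ of the $2r+1$ factors of $F^g$ as $D_i+X_i$, where $D_i$ is the homomorphism matrix of the factor in $G_0$. For the factors $R$ we have $X_i=L$, which is positive at every link. For a factor $F^h\parallel A$, the induction hypothesis and Lemma 5.1(c) show that $X_i$ is positive at $((P_h,\psi),(Q_h,\psi))$ for every $\psi$. So $X_i$ is positive at the $i$-th step of the chain of $g$.

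Each $D_i$ vanishes on $\Lambda\times\Lambda$ for every block $\Lambda$. For the factors $R$ this is Lemma 5.3, and for the other factors it holds because blocks are independent sets. Hence all scalars that Lemma 5.2 assigns to $D_i$ are zero, and $D_iX=XD_i=0$ for all $X\in\mathcal X$. Therefore
$$[\![F^g]\!]=D_1\cdots D_{2r+1}+X_1\cdots X_{2r+1}.$$
The first summand is $F^g_{G_0}$. By Lemma 5.1(a), the second is positive at $((P_g,0),(Q_g,0))$.

Now take $F:=F^o$ and apply Lemma 6.2. ∎

**Proof of Theorem 3.5.** We use the graphs $G$ and $H$ from Section 5.2. They differ in the twist of a single $S$-gadget, which is $0$ in $G$ and $1$ in $H$. It leads from the port $(\alpha_o,1)$ to the port $(\beta_o,2)$. We compare the homomorphism counts using (3), with $m=k+1$.

If a pattern has tree-width at most $k-1$, then by Lemma 4.5(a) none of its components $K$ has an odd flow for this gadget. By Lemma 4.4(a), we get $G\equiv_{\mathit{TW}_{k-1}}H$.

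Now consider a pattern $S'\parallel F$ with $F\in\mathcal K$. The atoms of $F$ have at most nine vertices, while $S$ has at least ten. So the only atom that can equal $S$ is $S'$. If $S'\ne S$, then Lemma 4.6 shows that the two counts are equal.

If $S'=S$, then exactly one factor in (3) can change, namely the one for the clique of $S$. By Lemma 4.6,
$$\hom(S\parallel F,G)-\hom(S\parallel F,H)=\kappa_{k+1}\sum_{p,q}U_{\alpha_o}(p,1)\,F_H(p,q)\,U_{\beta_o}(q,2)=\kappa_{k+1}\,\delta(F).$$

If $M_o(1,2)=0$, then $\delta(F)=0$ for all $F\in\mathcal K$ by Lemma 6.2. If $M_o(1,2)\ne0$, then $\delta(F)\ne0$ for some $F\in\mathcal K$ by Lemma 6.3. The theorem follows from Lemma 3.4(b). ∎

## 7 Conclusion

Theorems 2.1 and 3.5, together with Lemmas 2.3 and 3.4(a), give our main result.

**Theorem 7.1 (Main Theorem).**

(a) *For every $k\ge7$ there is a class $\mathcal F_k$, closed under minors and disjoint unions, such that $\mathit{TW}_{k-1}\subseteq\mathcal F_k\subseteq\mathit{TW}_k$ and $\mathrm{HomInd}(\mathcal F_k)$ is PIT-complete. The problem remains PIT-complete on input graphs of bounded degree.*

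(b) *$\mathrm{HomInd}(\mathcal F)$ is in $\mathsf P$ for every minor-closed class $\mathcal F$ of bounded tree-width if, and only if, $\mathrm{PIT}\in\mathsf P$.*

Kabanets and Impagliazzo [10] showed that $\mathrm{PIT}\in\mathsf P$ implies that $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$ or that the permanent has no arithmetic circuits of polynomial size. A proof of Seppelt's conjecture would therefore yield one of these lower bounds. Along the chain $\mathit{TW}_6\subseteq\mathcal F_7\subseteq\mathit{TW}_7\subseteq\mathcal F_8\subseteq\cdots$, the problem alternates between polynomial time and PIT-completeness.

Several questions remain.

What is the complexity of $\mathrm{HomInd}$ for outerplanar graphs? By [17], this is the exact feasibility problem for the first level of the Lasserre hierarchy for graph isomorphism. Our proof does not cover this case, because it relies on a graph that can be used in one orientation only.

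What is the least tree-width of a minor-closed class for which the problem is PIT-complete?

For which minor-closed classes can one give a deterministic polynomial-time algorithm without derandomising PIT? Bounded path-width [20] and unrestricted parallel composition (Proposition 3.6) are two sufficient conditions. It would be useful to have a common generalisation.
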